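\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\title{Computing Normal Elements of Finite Fields\\
in Deterministic Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds a normal element of a given
extension $\F_q[X]/(f)$ of degree $n$ in
$O((n^{1.631}\log q)^{1+\varepsilon})+\Ot(n\log^2q)$ bit operations.
In fixed characteristic the exponent $1.631$ drops to $3/2$. The best
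deterministic exponent known before was $2$. The element found is normal
over every intermediate field, and the bounds hold for all $q$, $n$ and $f$
without any unproved hypothesis. The main tool is a quickly computable
bilinear operation that multiplies the Frobenius eigencomponents of two
field elements in matched pairs, so that nothing can cancel.
\end{abstract}

\noindent\emph{Classification:} Primary 11Y16; Secondary 11T30, 68W30.

\noindent\emph{Keywords:} Normal basis, completely normal element,
deterministic algorithm, cyclic vector, finite field.

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, let $f\in\F_q[X]$ be
monic and irreducible of degree $n$, and put $K=\F_q[X]/(f)$. We study the
cost of finding a \emph{normal element} of $K$, that is, an element $\eta$
whose conjugates $\eta,\eta^q,\dots,\eta^{q^{n-1}}$ form a basis over $\F_q$.
Such an element is a cyclic vector for the Frobenius automorphism, which
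acts on the resulting basis as a cyclic shift. Normal elements are used in
finite field arithmetic and in the computation of isomorphisms between
finite fields~\cite{Len91}.

The input $f$ and the output $\eta$ each consist of $n$ elements of $\F_q$.
Randomised algorithms with running time subquadratic in $n$ have been known
since the work of Kaltofen and Shoup~\cite{KS98}, but it has remained open
whether this is possible without randomness. Our aim is a subquadratic
algorithm that is deterministic, works in the presentation of $K$ that it is
given, and covers every $q$ and $n$ unconditionally. The algorithm below
does this. It even finds a \emph{completely normal} element, meaning one
that is normal over every field between $\F_q$ and $K$.

\begin{Theo}\label{main}
Let $\kappa=\log_36<1.631$ and fix $\varepsilon>0$. Given $\F_q$ and $f$,
the deterministic Algorithm~\ref{algmain} computes a completely normal
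element of $K$ using
\[
O\bigl((n^{\kappa}\log q)^{1+\varepsilon}\bigr)+\Ot(n\log^2q)
\]
bit operations. The same bound holds with $p^2n^{3/2}$ in place of $n^\kappa$.
\end{Theo}

The hard case is that of a large prime degree $\ell\ne p$. After extension
of scalars, an element of $K$ is a sum of $\ell$ eigencomponents for the
Frobenius automorphism, and it is normal when none of them vanishes.
Products of non-zero eigenvectors are non-zero eigenvectors, so one
non-trivial component ought to yield all the others. There are two
obstacles. A single component may need about $\ell^2$ elements of $\F_q$ to
write down, and in sums and products of field elements the components may
cancel.

We never write a component down. Instead we use \emph{diagonal products},
in which each component of the output comes from just one component of each
input. The diagonal products that we need can be computed with far fewer
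than $\ell$ operations in $K$. They let us translate and intersect the
unknown sets of non-zero components and form disjoint unions of them. We
show that $O(\log^2\ell)$ such operations turn any non-empty set into the
full one. This part of the algorithm works for cyclic extensions of
arbitrary fields.

\subsection{Earlier algorithms measured against these aims}

Deterministic polynomial time algorithms were given by Lenstra~\cite{Len91}
and by Bach, Driscoll and Shallit~\cite{BDS93}, among others. The algorithm
of Augot and Camion~\cite{AC94} takes $O(n^3+n^2\log q)$ operations in
$\F_q$, and fast Frobenius form algorithms~\cite{NPV24} lower the exponent
to that of matrix multiplication. Such methods use an $n\times n$ matrix of
the Frobenius automorphism, so they cannot be subquadratic.

The closest work is the recent algorithm of Giesbrecht, Jamshidpey and
Schost~\cite{GJS26}. It is deterministic and takes
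$O((n^2\log q)^{1+\varepsilon})+\Ot(n\log^2q)$ bit operations, the best such
bound that we know of. It computes a polynomial of degree $O(n^2)$ whose
roots are the bad parameters in a construction of Artin. As those authors
point out, quadratic time is forced if all $n$ conjugates are to be listed,
whereas a single normal element has linear size.

On the randomised side, von zur Gathen and Giesbrecht~\cite{GG90} sample
elements and test them in nearly quadratic time. Kaltofen and
Shoup~\cite{KS98} reach the exponent $1.82$, which becomes about $1.63$
with the modular composition of Kedlaya and Umans~\cite{KU11}; see the
account in~\cite{GJS21}, where randomised subquadratic algorithms are also
given for abelian and metacyclic extensions in characteristic zero. Our
deterministic exponent is marginally above this value in general, and is
below it in fixed characteristic.

Completely normal elements exist by a theorem of Blessenohl and
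Johnsen~\cite{BJ86}. Explicit normal and completely normal elements in
extensions generated by roots of unity or of binomials appear in the work
of Semaev~\cite{Sem89}, Blake, Gao and Mullin~\cite{BGM97} and
Hachenberger~\cite{Hac97}. Section~\ref{modules} is a variant of these
constructions. To find the required roots inside the given field we follow
Lenstra~\cite{Len91} in computing modulo an unfactored cyclotomic
polynomial, and we use a powering method of Shoup~\cite{Sho94}. The main new
material is in Sections~\ref{diag} and~\ref{prime}.

\subsection{Plan of the paper}

Section~\ref{notation} fixes the notation and Section~\ref{basic} records
the costs of some known procedures. In Section~\ref{diag} we define
diagonal products and give two ways to evaluate them, and in
Section~\ref{prime} we use them to treat prime degrees.
Section~\ref{modules} supplies the module theory needed for prime powers.
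The main algorithm is assembled and analysed in Section~\ref{general}.

\section{Notation}\label{notation}

Throughout, $K/F$ is a cyclic field extension of degree $n\ge2$ and
$\sigma$ generates its Galois group. For $m\mid n$ we write $K_m$ for the
intermediate field of degree $m$ over $F$. If $s\mid m$, then an element of
$K_m$ is normal over $K_s$ precisely when it generates $K_m$ as a module
over $K_s[\sigma^s]$. The $m$-th cyclotomic polynomial is $\Phi_m$, and
tensor products are over $F$ unless another field is shown.

In Sections~\ref{diag} and~\ref{prime} the field $F$ is arbitrary. Elsewhere
$F=\F_q$, presented as a quotient of a polynomial ring over $\F_p$, and
$K=F[X]/(f)$. Then $x$ is the class of $X$ and $\sigma$ is the $q$-th power
map.

A \emph{step} is an addition, subtraction, multiplication, division or zero
test in $K$, or the application of a specified power of $\sigma$ to an
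element of $K$. We count steps first and convert to bit operations, on a
random access machine, at the end. The symbol $\Ot$ hides factors that are
polylogarithmic in $n$ and in its argument. Our algorithms also do some
arithmetic with integer indices. This takes $\Ot(n+\log q)$ bit operations
plus $\Ot(1)$ for each step, and is absorbed in the final bounds.

We shall use the following elementary congruence several times.

\begin{Lem}[Lifting the exponent]\label{lte}
Let $\ell$ be a prime and let $Q>1$ satisfy $Q\equiv1\pmod\ell$, with
$Q\equiv1\pmod4$ if $\ell=2$. Then for all $j\ge0$,
\[
\frac{Q^{\ell^j}-1}{Q-1}\equiv\ell^j\pmod{\ell^{j+1}}.
\]
In particular, if $D$ is a power of $\ell$, then $Q$ has order
$D/\gcd(Q-1,D)$ modulo $D$.
\end{Lem}

\begin{proof}
We have $\sum_{i<\ell}Q^i\equiv\ell+\binom\ell2(Q-1)\equiv\ell\pmod{\ell^2}$.
Apply this to $Q,Q^\ell,\dots,Q^{\ell^{j-1}}$ and multiply.
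\end{proof}

\section{Costs of basic algorithms}\label{basic}

Polynomials of degree $D$ over any ring can be multiplied with $\Ot(D)$ ring
operations~\cite{CK91}. We freely use the standard consequences for
division, greatest common divisors and Pad\'e approximation~\cite{MCA}.
Sums and products of $\alpha,\tau\alpha,\dots,\tau^{k-1}\alpha$, where $\tau$
is a power of $\sigma$, take $O(\log k)$ steps by doubling~\cite{GS92}. This
covers relative traces and norms.

\begin{Prop}[Kedlaya and Umans {\cite[Section 7]{KU11}}]\label{KU}
Fix $\varepsilon>0$. Given $y\in K$, a polynomial $h\in F[T]$ of degree less
than $n$ and an $F$-linear form $\lambda$ on $K$, one can compute $h(y)$
and the values $\lambda(y^i)$, for $0\le i<2n$, deterministically in
$O((n\log q)^{1+\varepsilon})$ bit operations.
\end{Prop}

\begin{Lem}[Steps and subfields]\label{stepcost}
Fix $\varepsilon>0$. After $x^q$ has been computed, which takes
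$\Ot(n\log^2q)$ bit operations, each of the following takes
$O((n\log q)^{1+\varepsilon})$ bit operations:
\begin{enumerate}
\item[(a)] one step;
\item[(b)] given $y\in K$ and $v\in F(y)$, finding the minimal polynomial $g$
of $y$ and the polynomial $h$ with $v=h(y)$ and $\deg h<\deg g$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both parts are standard~\cite{GS92,Sho94}. Since
$\sigma^i(h(x))=h(\sigma^ix)$, any power of $\sigma$ can be applied with
$O(\log n)$ uses of Proposition~\ref{KU}. This gives (a).

For (b), take a linear form with $\lambda(1)=1$. For $w\in F(y)$ we have
$\sum_{i\ge0}\lambda(wy^i)T^{-i-1}=N_w/g$ with $\deg N_w<\deg g$.
Here $N_1\ne0$, so $N_1$ is prime to the irreducible polynomial $g$, and
$N_v\equiv hN_1\pmod g$. The form $w\mapsto\lambda(vw)$ is obtained by a
transposed multiplication in $\Ot(n)$ operations in $F$. So
Proposition~\ref{KU} gives $2n$ terms of the series for $w=1$ and for $w=v$.
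Pad\'e approximation then gives $g$, $N_1$ and $N_v$, and hence $h$.
\end{proof}

The next lemma is a form of the non-rectangular convolution of Funakoshi
and Pape-Lange~\cite{FP20}. It holds over any field.

\begin{Lem}[Convolution under a staircase]\label{stair}
Let $u_0,\dots,u_{a-1},v_0,\dots,v_{c-1}\in K$, and let
$t:\{0,\dots,a-1\}\to\{0,\dots,c\}$ be non-decreasing. Then the polynomial
$\sum_{i<a}\sum_{j<t(i)}u_iv_jT^{i+j}$ can be computed in $\Ot(a+c)$ steps.
\end{Lem}

\begin{proof}
Put $i_0=\lfloor a/2\rfloor$. The terms with $i\ge i_0$ and $j<t(i_0)$ form
one product of polynomials. The remaining terms form two problems of the
same kind, one within $i<i_0$, $j<t(i_0)$ and one within $i>i_0$,
$j\ge t(i_0)$. Their ranges for $i$ are disjoint, and so are their ranges
for $j$. Hence each of the $O(\log 2a)$ levels of the recursion takes
$\Ot(a+c)$ steps.
\end{proof}

The recurrence in the following proof goes back to Shoup~\cite{Sho94}; see
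also~\cite[Section 2.1]{BDDFS}.

\begin{Lem}[Powers with a long exponent]\label{power}
Let $\theta$ lie in a commutative $F$-algebra, let $1\le c,d\le n$, and put
$S=\sum_{i<c}q^{di}$. Given $\theta$ and $\theta^{\lfloor q/c\rfloor}$, one can
compute $\theta^{\lfloor S/c\rfloor}$ with $\Ot(1)$ multiplications and
applications of maps $w\mapsto w^{q^s}$ with $s\le n^2$.
\end{Lem}

\begin{proof}
For an integer $U\ge0$ write $U=c[U]+\{U\}$ with $0\le\{U\}<c$, and call $U$
\emph{known} if we have $\theta^{[U]}$ and $\{U\}$. Initially $1$ and $q$ are
known. The identities
\[
[U+V]=[U]+[V]+\bigl[\{U\}+\{V\}\bigr],\qquad
[q^sU]=q^s[U]+\{U\}[q^s]+\bigl[\{U\}\{q^s\}\bigr]
\]
show that if $U$, $V$ and $q^s$ are known, then $U+V$ and $q^sU$ become known
after $O(\log n)$ operations. Thus any $q^s$ with $s\le n^2$ is reached by
doubling. So is $S=S_c$, where $S_k=\sum_{i<k}q^{di}$, because
$S_{2k}=S_k+q^{dk}S_k$ and $S_{k+1}=1+q^dS_k$.
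\end{proof}

\section{Supports and diagonal products}\label{diag}

In this section and the next, $F$ is any field and the degree of $K/F$ is a
prime $\ell$ different from the characteristic. Fix a primitive $\ell$-th
root of unity $\zeta$ in an algebraic closure $\overline F$. It is used in
the proofs only.

The algebra $K\otimes\overline F$ is isomorphic to $\overline F^{\,\ell}$, with
$\sigma$ shifting the coordinates cyclically. So for each $j\in\Z/\ell$ the
eigenspace of $\sigma$ for $\zeta^j$ is one-dimensional, and its non-zero
elements are units. In particular, a product of non-zero eigenvectors for
$\zeta^i$ and $\zeta^j$ is a non-zero eigenvector for $\zeta^{i+j}$.

\begin{Def}[Support and diagonal product]
Write $\alpha\in K$ as $\sum_{j\in\Z/\ell}\alpha_j$ with
$\alpha_j\in K\otimes\overline F$ and $\sigma\alpha_j=\zeta^j\alpha_j$. The
\emph{support} of $\alpha$ is $\supp\alpha=\{j\mid\alpha_j\ne0\}$. For
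integers $a,b$ the \emph{diagonal product} of $\alpha,\beta\in K$ is
\[
P_{a,b}(\alpha,\beta)=\sum_{k\in\Z/\ell}\sigma^{bk}(\alpha)\,\sigma^{-ak}(\beta)\in K.
\]
\end{Def}

The $\overline F$-span of the conjugates of $\alpha$ is the span of its
components. Hence $\alpha$ is normal if and only if $\supp\alpha=\Z/\ell$.

\begin{Lem}[Support of a diagonal product]\label{suppprod}
If none of $a$, $b$ and $a+b$ is divisible by $\ell$, then
\[
\supp P_{a,b}(\alpha,\beta)=(a+b)\bigl(a^{-1}\supp\alpha\cap b^{-1}\supp\beta\bigr).
\]
\end{Lem}

\begin{proof}
On expanding the definition, $\alpha_i\beta_{i'}$ appears with coefficient
$\sum_k\zeta^{k(bi-ai')}$. This equals $\ell$ if $bi=ai'$ in $\Z/\ell$ and is
zero otherwise. Thus $P_{a,b}(\alpha,\beta)=\ell\sum_j\alpha_{aj}\beta_{bj}$.
The term for $j$ lies in the eigenspace for $\zeta^{(a+b)j}$, these
eigenspaces are distinct, and the term is non-zero exactly when both its
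factors are.
\end{proof}

Evaluating the definition takes $O(\ell)$ steps, which is too many. We give
two faster methods. The first is best when $a$ is close to $\sqrt\ell$.

\begin{Prop}[Complexity of diagonal products with large indices]\label{large}
If $1\le b\le a<\ell$ and $\gcd(a,b)=1$, then $P_{a,b}(\alpha,\beta)$ can be
computed in $\Ot(a+\ell/a)$ steps.
\end{Prop}

\begin{proof}
Let $\Delta$ be the set of integer pairs $(i,j)$ with $0\le i<a$ and
$0\le aj-bi<\ell$. Since $a$ and $b$ are coprime, every integer has a unique
expression $aj-bi$ with $0\le i<a$. So $k=bi-aj$ runs once through $\Z/\ell$
as $(i,j)$ runs through $\Delta$. For this $k$ we have
\[
bk=b(a+b)i-ab(i+j),\qquad -ak=a(a+b)j-ab(i+j).
\]
Putting $u_i=\sigma^{b(a+b)i}\alpha$ and $v_j=\sigma^{a(a+b)j}\beta$, we obtain
\[
P_{a,b}(\alpha,\beta)=\sum_s\sigma^{-abs}
\Bigl(\sum_{(i,j)\in\Delta,\ i+j=s}u_iv_j\Bigr).
\]
For given $i$, the pair $(i,j)$ lies in $\Delta$ when
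$\lceil bi/a\rceil\le j<\lceil(bi+\ell)/a\rceil$. Both bounds are
non-decreasing in $i$ and lie between $0$ and $b+\lceil\ell/a\rceil$. So
there are $O(a+\ell/a)$ values of each of $i$, $j$ and $s$, and all the inner
sums are found by applying Lemma~\ref{stair} twice and subtracting.
\end{proof}

For $a=b=1$ this gains nothing. There we save one multiplication in three,
in the manner of Karatsuba~\cite{KO62}.

\begin{Prop}[Complexity of the diagonal product $P_{1,1}$]\label{small}
One can compute $P_{1,1}(\alpha,\beta)$ in $O(\ell^{\log_32})$ steps.
\end{Prop}

\begin{proof}
Put $H_k(\alpha,\beta)=\sum_{|t|\le(3^k-1)/2}\sigma^t(\alpha)\sigma^{-t}(\beta)$,
and let $\tau=\sigma^{3^k}$. Cutting the range of $t$ into thirds gives
\[
H_{k+1}(\alpha,\beta)=H_k(\tau\alpha,\tau^{-1}\beta)+H_k(\alpha,\beta)
+H_k(\tau^{-1}\alpha,\tau\beta).
\]
The map $H_k$ is bilinear and satisfies
$H_k(\tau\alpha,\tau\beta)=\tau H_k(\alpha,\beta)$. Therefore
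\[
H_{k+1}(\alpha,\beta)=(\tau+1+\tau^{-1})H_k(\alpha,\beta)
-H_k(\tau\alpha-\tau^{-1}\alpha,\ \tau\beta-\tau^{-1}\beta).
\]
This uses two evaluations of $H_k$ and $O(1)$ further steps, so $H_k$ takes
$O(2^k)$ steps.

The ternary expansion of $\ell$ divides $\{0,\dots,\ell-1\}$ into intervals,
at most two of length $3^k$ for each $k\le\log_3\ell$. An interval of length
$3^k$ and centre $c$ contributes $H_k(\sigma^c\alpha,\sigma^{-c}\beta)$ to
$P_{1,1}(\alpha,\beta)$. The total cost is
$O(2^{\log_3\ell})=O(\ell^{\log_32})$.
\end{proof}

\section{Computing normal elements in prime degree}\label{prime}

We keep the assumptions of Section~\ref{diag} and write $G=(\Z/\ell)^\times$.
To \emph{dilate $\alpha$ by $u\in G$} means to compute some element of $K$
whose support is $u\supp\alpha$.

\subsection{Operations on supports}\label{ops}

Assume in this subsection that $\ell\ge5$. We fix a prime $r$ and a cost
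bound $\Lambda$ as follows. If $F$ has characteristic $p>0$ and
$p^2\sqrt\ell<\ell^{\log_32}$, put $r=p$ and $\Lambda=p^2\sqrt\ell$. Otherwise
put $r=2$ and $\Lambda=\ell^{\log_32}$. In both cases
\[
r^2<\ell\qquad\text{and}\qquad r^2\sqrt\ell=O(\Lambda).
\]
Moreover, dilation by $r$ takes $O(\Lambda)$ steps. In the first case we
compute $\alpha^p=\sum_j\alpha_j^p$. In the second we compute
$P_{1,1}(\alpha,\alpha)$, using Lemma~\ref{suppprod} and
Proposition~\ref{small}.

Let $M$ be the power of $r$ with $M\le\sqrt\ell<rM$. Then $r\le M$ and
$rM<\ell$.

\begin{Lem}[Some dilations]\label{dilate}
For each integer $u$ with $1\le u\le rM$, dilation by $uM$ takes
$\Ot(\Lambda)$ steps.
\end{Lem}

\begin{proof}
Take the least $k\ge0$ for which $w=ur^k$ is at least $M$. Then $r^k\le M$
and $w\le rM$. It is enough to dilate by $w$, since $O(\log\ell)$ dilations
by $r$ then supply the missing factor $M/r^k$.

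First dilate the input $\alpha$ by each of $1,r,r^2,\dots,M$. If $w=M$ we
are done. Otherwise let $w'$ be the largest integer with $w'\le w$ and
$w'\equiv1\pmod r$. Then $w'-M-1$ is a non-negative multiple of $r$ that is
less than $rM$. So it is a sum of $O(r\log\ell)$ terms taken from
$r,r^2,\dots,M$. Starting from $M$, we reach $w$ by adding first $1$, then
these terms one at a time, and finally $w-w'<r$ further ones.

Consider one such addition $a\mapsto a+b$. Either $b=1$, or $b$ is a power of
$r$ and $a\equiv1\pmod r$. Hence $\gcd(a,b)=1$. Also $b\le M\le a$ and
$a+b\le rM<\ell$. We already have elements with supports $a\supp\alpha$ and
$b\supp\alpha$, and by Lemma~\ref{suppprod} their product under $P_{a,b}$
has support $(a+b)\supp\alpha$. As $\sqrt\ell/r<a\le r\sqrt\ell$,
Proposition~\ref{large} computes it in $\Ot(r\sqrt\ell)$ steps. All the
additions together take $\Ot(r^2\sqrt\ell)$ steps.
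\end{proof}

\begin{Lem}[Dilations with a prescribed ratio]\label{align}
Given $\alpha,\beta\in K$ and $h\in G$, one can find $c\in G$, dilate $\alpha$
by $ch$ and dilate $\beta$ by $c$, in $\Ot(\Lambda)$ steps.
\end{Lem}

\begin{proof}
Let $m=\lfloor\sqrt\ell\rfloor+1$, so that $m\le rM<\ell<m^2$. Two of the
$m^2$ residues $u-hv$ with $0\le u,v<m$ coincide. Subtracting them gives
$h=\pm u/v$ in $G$ with $1\le u,v<m$ (this is Thue's lemma), and we find such
a pair by trying each $v$. Division with remainder gives $\ell=sm+t$ with
$1\le s,t<m$, so that $-1=t/(sm)$ in $G$. For either sign we thus have
\[
h=\frac{u_1u_2u_3}{v_1v_2v_3}\quad\text{in $G$, with }1\le u_i,v_i\le rM.
\]
Using Lemma~\ref{dilate}, dilate $\alpha$ successively by $u_1M,u_2M,u_3M$
and $\beta$ by $v_1M,v_2M,v_3M$. The claim holds with $c=v_1v_2v_3M^3$.
\end{proof}

\begin{Def}[Codes for subsets]
A \emph{code} for a subset $A$ of $G$ is a pair $(\alpha,c)\in K\times G$ with
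$\supp\alpha=cA$.
\end{Def}

A code does not tell us the elements of $A$. Nevertheless we can compute
with it.

\begin{Prop}[Complexity of set operations]\label{setops}
Given codes for $A,B\subseteq G$, each of the following takes $\Ot(\Lambda)$
steps:
\begin{enumerate}
\item[(a)] deciding whether $A$ is empty;
\item[(b)] finding a code for $hA$, for a given $h\in G$;
\item[(c)] finding a code for $A\cap B$;
\item[(d)] finding a code for $A\cup B$, provided that $A$ and $B$ are disjoint.
\end{enumerate}
\end{Prop}

\begin{proof}
Let the codes be $(\alpha,c_1)$ and $(\beta,c_2)$. For (a) test whether
$\alpha=0$, and for (b) return $(\alpha,c_1/h)$.

For (c), Lemma~\ref{align} with ratio $Mc_2/c_1$ gives $\alpha'$ and $\beta'$
with supports $Mcc_2A$ and $cc_2B$. By Lemma~\ref{suppprod}, the pair
$(P_{M,1}(\alpha',\beta'),(M+1)cc_2)$ is a code for $A\cap B$, and
Proposition~\ref{large} bounds its cost.

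For (d), use the ratio $c_2/c_1$ to obtain $\alpha'$ and $\beta'$ with the
disjoint supports $cc_2A$ and $cc_2B$, and return $(\alpha'+\beta',cc_2)$.
\end{proof}

\subsection{The algorithm for prime degree}

Put $N=\ell-1$. We find a primitive root modulo $\ell$ by trial, in
$\Ot(\ell)$ bit operations, and use it to identify $G$ with the additive
group $\Z/N$. Operation (b) then becomes the translation $A\mapsto A+t$.

We wish to cover $\Z/N$ by translates of $A$, but may only form disjoint
unions. Algorithm~\ref{algprime} therefore thins $A$ out until its elements
are evenly spaced. Its rounds resemble those of leader election on a
ring~\cite{Pet82}.

\begin{algorithm}[ht]
\caption{\quad\textsc{PrimeNormal}}\label{algprime}
\begin{algorithmic}
\STATE \textbf{Input:} A cyclic extension $K/F$ of prime degree
$\ell\ne\operatorname{char}F$ with generator $\sigma$, and $y\in K\setminus F$.
\STATE \textbf{Output:} A normal element of $K/F$.
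\STATE $\alpha:=\sigma y-y$
\IF{$\ell=3$ and $\sigma$ fixes $\sigma(\alpha)/\alpha$}
\STATE \textbf{return} $1+\alpha+\alpha^2$
\ELSIF{$\ell\le3$}
\STATE \textbf{return} $1+\alpha$
\ENDIF
\STATE $A:=$ the subset of $\Z/N$ with code $(\alpha,1)$
\quad\COMMENT{all sets are held as codes}
\LOOP
\STATE $\delta:=$ the least positive integer with $A\cap(A+\delta)\ne\emptyset$
\STATE $k:=$ the largest integer in $[1,N]$ for which
$I_k:=\bigcap_{0\le t<k}(A-t\delta)$ is non-empty
\IF{$k=N$}
\STATE $(\beta,c):=$ a code for $\bigcup_{0\le t<\delta}(A+t)$
\STATE \textbf{return} $1+\beta$
\ENDIF
\STATE $A:=I_k$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algprime}]\label{propprime}
Algorithm~\ref{algprime} returns a normal element in $\Ot(\ell^{\log_32})$
steps. If $F$ has characteristic $p>0$, then the number of steps is also
$\Ot(p^2\sqrt\ell)$.
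\end{Prop}

\begin{remark}
For $\ell\ge5$, the same operations test a given $\gamma\in K$ for normality
within the same bounds. With $A$ the set coded by $(\sigma\gamma-\gamma,1)$,
the element $\gamma$ is normal if and only if $\Tr_{K/F}\gamma\ne0$ and
$\bigcap_{0\le t<N}(A-t)\ne\emptyset$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{propprime}]
The support of $\alpha=\sigma y-y$ is a non-empty subset of $G$. Adding $1$
to an element with support $G$ gives a normal element, and this settles
$\ell=2$. For $\ell=3$, the support of $\alpha$ is a single residue $j$
exactly when $\sigma(\alpha)/\alpha\in F$. In that case $\alpha+\alpha^2$ has
support $\{j,2j\}=G$, and otherwise $\alpha$ itself has support $G$.

Now let $\ell\ge5$. The set $A$ is always non-empty, so $\delta$ exists and
$\delta\le N$. The set $I_k$ consists of those $a$ for which
$a,a+\delta,\dots,a+(k-1)\delta$ all lie in $A$. In particular $k\ge2$. If
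$k=N$, then $A$ contains a coset of the subgroup generated by $\delta$. The
translates $A+t$ for $0\le t<\delta$ then cover $\Z/N$, so $\supp\beta=G$ and
the output is normal.

Suppose that $k<N$. We claim that the next value of $\delta$ is at least
$2\delta$. Let $a$ and $a+\delta'$ lie in $I_k$, with $0<\delta'<2\delta$.
As $I_k\subseteq A$ we have $\delta'\ge\delta$. If $\delta'=\delta$, then
$a\in I_{k+1}$, against the choice of $k$. If $\delta'>\delta$, then
$a+\delta$ and $a+\delta'$ both lie in $A$, because $k\ge2$, and
$0<\delta'-\delta<\delta$, against the choice of $\delta$. This proves the
claim, and so the loop runs at most $1+\log_2N$ times.

It remains to bound the cost of one round. Write
$U_i=\bigcup_{0\le t<i}(A+t)$. If $1\le i,j\le\delta$, then $U_i$ meets
$U_j+i$ exactly when $A$ meets $A+t$ for some $t$ with $1\le t<i+j$. So
$i+j\le\delta$ if and only if these two sets are disjoint, and in that case
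$U_{i+j}$ is their disjoint union. We can therefore form $U_1,U_2,U_4,\dots$
for as long as the index is at most $\delta$, and then determine the binary
digits of $\delta$ from the top. This gives $\delta$ and a code for
$U_\delta$ with $O(\log N)$ set operations. The identity
$I_{i+j}=I_i\cap(I_j-i\delta)$ gives $k$ and a code for $I_k$ in the same way.

In total there are $O(\log^2\ell)$ set operations. By
Proposition~\ref{setops} they take $\Ot(\Lambda)$ steps, and both stated
bounds follow from the choice of $\Lambda$.
\end{proof}

\section{Module generators in binomial extensions}\label{modules}

From now on all fields are finite. We first reduce complete normality to
conditions on smaller modules. These reductions are well known;
see~\cite{Hac97}. For a prime $\ell\ne p$ and $k\ge1$ with $\ell^k\mid n$, put
\[
V_k=\ker\Phi_{\ell^k}(\sigma)
=\{v\in K_{\ell^k}\mid\Tr_{K_{\ell^k}/K_{\ell^{k-1}}}v=0\}.
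\]
We call an element a \emph{complete generator} of $V_k$ if it generates
$V_k$ over $K_{\ell^s}[\sigma^{\ell^s}]$ for every $s$ with $0\le s<k$.

\begin{Lem}[Assembling completely normal elements]\label{assemble}\mbox{}
\begin{enumerate}
\item[(a)] Let $m,m'$ be coprime divisors of $n$. If $\eta$ and $\eta'$ are
completely normal in $K_m$ and $K_{m'}$, then $\eta\eta'$ is completely
normal in $K_{mm'}$.
\item[(b)] If $m\mid n$ is a power of $p$, then every $\eta\in K_m$ with
$\Tr_{K_m/F}\eta\ne0$ is completely normal in $K_m$.
\item[(c)] If $m=\ell^e$ divides $n$, where $\ell\ne p$, and $\eta_k$ is a
complete generator of $V_k$ for $1\le k\le e$, then $1+\eta_1+\dots+\eta_e$
is completely normal in $K_m$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We have $K_{mm'}=K_m\otimes K_{m'}$, and every intermediate field has the
form $K_s\otimes K_{s'}$. The conjugates of $\eta\eta'$ over it are the
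products of a conjugate of $\eta$ over $K_s$ with a conjugate of $\eta'$ over
$K_{s'}$. These form a basis.

(b) For $s\mid m$, the normal basis theorem identifies $K_m$ with the module
$K_s[T]/(T-1)^{m/s}$, where $T$ acts as $\sigma^s$. Its unique maximal
submodule is the image of $\sigma^s-1$, on which $\Tr_{K_m/F}$ vanishes.

(c) For $0\le s\le e$ we have
$K_m=K_{\ell^s}\oplus V_{s+1}\oplus\dots\oplus V_e$. The summands are killed
by the pairwise coprime polynomials $\Phi_1,\Phi_\ell,\dots,\Phi_{\ell^{e-s}}$
in $\sigma^{\ell^s}$. So an element generates $K_m$ over
$K_{\ell^s}[\sigma^{\ell^s}]$ if its components generate the summands. The
component $1+\eta_1+\dots+\eta_s$ is non-zero, by the decomposition for
$s=0$, and therefore generates $K_{\ell^s}$.
\end{proof}

Complete generators will come from sums of powers of a radical.

\begin{Lem}[Generators of eigenspaces]\label{binomial}
Let $B$ be a finite field with $|B|\equiv1\pmod\ell$, and with
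$|B|\equiv1\pmod4$ if $\ell=2$. Let $L=B(\xi)$ have degree $D$ over $B$, where
$D$ is a power of the prime $\ell$ and $\xi^D\in B$. Let $B\subseteq B'\subseteq L$,
and let $\pi\in\Gal(L/B')$ have order $h$, where either $h=\ell$, or $\ell=2$
and $h=4$. Then $\pi(\xi)/\xi$ is a primitive $h$-th root of unity in $B$, and
\[
y=\sum_{0<t<D,\ t\equiv1\ (\mathrm{mod}\ h)}\xi^t
\]
generates the corresponding eigenspace of $\pi$ as a module over
$B'[\Gal(L/B')]$.
\end{Lem}

\begin{proof}
Put $D'=[L:B']$. The degree of $\xi^{D'}$ over $B$ is at most $D/D'$, and that
of $\xi$ over $B(\xi^{D'})$ is at most $D'$. Both bounds must be attained, so
$B'=B(\xi^{D'})$ and the minimal polynomial of $\xi$ over $B'$ is a binomial.

Let $g=\gcd(|B'|-1,D')$, a multiple of $h$, and take $\omega\in B'$ of order
$g$. Then $\xi\mapsto\omega\xi$ defines an element $\rho$ of order $g$ in the
cyclic group $\Gal(L/B')$, and $\pi$ is a power of $\rho$. This proves the
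first assertion. For $u$ modulo $g$, let $W_u$ be the eigenspace of $\rho$
for $\omega^u$. It is spanned over $B'$ by the $\xi^t$ with $t\equiv u\pmod g$
and has dimension $D'/g$. The eigenspace of $\pi$ containing $\xi$ is the
direct sum of the $W_u$ with $u\equiv1\pmod h$.

For such $u$, the element $\rho$ acts on $W_u$ as a scalar of order $g>1$.
So every character of the cyclic $\ell$-group $\Gal(L/B')$ that occurs in
$W_u$ is faithful, and sends a generator to a primitive $D'$-th root of
unity. By Lemma~\ref{lte} such a root has degree $D'/g$ over $B'$. Hence
$W_u$ is a simple module. These modules are pairwise non-isomorphic, since
$\rho$ acts on them by different scalars. Finally, the component of $y$ in
$W_u$ is a non-empty sum of distinct members of the $B$-basis
$1,\xi,\dots,\xi^{D-1}$, so it is non-zero. Thus $y$ generates the direct sum.
\end{proof}

\section{Computing completely normal elements}\label{general}

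Let $\ell\ne p$ be a prime divisor of $n$, and let $m=\ell^e$ be the largest
power of $\ell$ dividing $n$. When $\ell$ is small we can afford to adjoin an
$\ell$-th root of unity. Put $C=F[z]/(\Phi_\ell(z))$, which need not be a
field, and let $\sigma$ act on $K\otimes C$ through the first factor. For
$\ell=2$ we have $C=F$ and $z=-1$.

A multiplication in $K\otimes C$ takes $\Ot(\ell)$ steps. A power of $\sigma$
and the trace $\Tr_{C/F}:K\otimes C\to K$ take $O(\ell)$ steps. So does the map
$w\mapsto w^{q^s}$, which applies $\sigma^s$ to the coefficients and replaces
$z$ by $z^{q^s\bmod\ell}$.

We call $\ell$ \emph{exceptional} if $\ell=2$ and $q\equiv3\pmod4$.
Algorithm~\ref{algpower} constructs a radical $\xi$ to which
Lemma~\ref{binomial} applies.

\begin{algorithm}[ht]
\caption{\quad\textsc{PrimePowerNormal}}\label{algpower}
\begin{algorithmic}
\STATE \textbf{Input:} $K=F(x)$, a prime $\ell\ne p$ dividing $n$, and the
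largest power $m=\ell^e$ dividing $n$.
\STATE \textbf{Output:} A completely normal element of $K_m$.
\STATE $\tau:=\sigma^{n/\ell}$,\quad
$\nu:=\textsc{PrimeNormal}(K/K_{n/\ell},\tau,x)$
\STATE $\theta_0:=\sum_{0\le i<\ell}z^{-i}\tau^i(\nu)$,\quad
$\theta:=\prod_{0\le i<n/m}\sigma^{mi}(\theta_0)$
\STATE $(d,c):=(2,m/2)$ if $\ell$ is exceptional, and $(d,c):=(\ell-1,m)$ otherwise
\STATE $\xi:=\theta^E$, where $Q=q^d$ and $E=(Q^c-1)/(c(Q-1))$
\quad\COMMENT{$Q$ and $E$ are not written out}
\STATE $\xi_k:=\xi^{m/\ell^k}$ for $1\le k\le e$
\IF{$\ell$ is not exceptional}
\STATE $y_k:=\sum_{0\le i<\ell^{k-1}}\xi_k^{1+\ell i}$ and
$\eta_k:=\Tr_{C/F}(y_k)$ for $1\le k\le e$
\ELSE
\STATE $\eta_1:=\xi_1-\sigma\xi_1$, and $\eta_2:=\xi_2$ if $e\ge2$
\STATE $y_k:=\sum_{0\le i<2^{k-3}}\xi_k^{1+4i}$ and
$\eta_k:=y_k+\sigma y_k$ for $3\le k\le e$
\ENDIF
\STATE \textbf{return} $1+\eta_1+\dots+\eta_e$
\end{algorithmic}
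\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algpower}]\label{proppower}
Algorithm~\ref{algpower} returns a completely normal element of $K_m$. Given
$x^q$, it takes $O(\ell\,(n\log q)^{1+\varepsilon})+\Ot(n\log^2q)$ bit
operations, for any fixed $\varepsilon>0$.
\end{Prop}

\begin{proof}
\emph{The element $\theta$.}
Write $F'=K_{n/\ell}$. Substituting the primitive $\ell$-th roots of unity for
$z$ embeds $K\otimes C$ in a product of copies of $K\otimes_{F'}\overline{F'}$.
In each copy $\theta_0$ becomes $\ell$ times an eigencomponent of the normal
element $\nu$, and this is a unit. So $\theta_0$ is not a zero divisor in the
finite ring $K\otimes C$, and is therefore a unit.

We have $\tau\theta_0=z\theta_0$. Thus $\theta$ is a unit of $K_m\otimes C$ with
$\tau\theta=z^{n/m}\theta$. If $i\cdot(n/m)\equiv1\pmod\ell$, then $\tau^i$ and
$\sigma^{m/\ell}$ agree on $K_m$, and so $\sigma^{m/\ell}\theta=z\theta$. By
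Lemma~\ref{lte}, $E$ is an integer congruent to $1$ modulo $\ell$. Hence
$\xi$ is a unit of $K_m\otimes C$ with
\begin{equation}\label{xi}
\sigma^{m/\ell}\xi=z\xi,\qquad \xi^c=\theta^{1+Q+\dots+Q^{c-1}}.
\end{equation}
By Lemma~\ref{assemble}(c), it suffices to show that each $\eta_k$ is a
complete generator of $V_k$.

\smallskip
\emph{The non-exceptional case.}
As $z^Q=z$, the $Q$-th power map on $K_m\otimes C$ is $\sigma^{\ell-1}$, which
generates $\Gal(K_m/F)$. By~\eqref{xi}, $\xi^m$ is the norm of $\theta$ and
lies in $C^\times$. Therefore $\omega=\xi^{Q-1}$ satisfies $\omega^m=1$, and
Lemma~\ref{lte} gives
\[
\xi_k^{\,Q^{\ell^k}-1}=1,\qquad \xi_k^{\,Q^{\ell^{k-1}}-1}=\omega^{m/\ell}.
\]
The first equation says that $\xi_k\in K_{\ell^k}\otimes C$. Put
$\pi_k=\sigma^{\ell^{k-1}}$. On $K_{\ell^k}\otimes C$ the $Q^{\ell^{k-1}}$-th power
map is $\pi_k^{\ell-1}=\pi_k^{-1}$. So the second equation says that
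$\pi_k^{-1}(\xi_k)/\xi_k$ does not depend on $k$. For $k=e$ it equals $z^{-1}$
by~\eqref{xi}, and hence $\pi_k\xi_k=z\xi_k$ for all $k$.

Let $B$ be the splitting field of $\Phi_\ell$ over $F$. Its degree divides
$\ell-1$, so $L=K_{\ell^k}\otimes B$ is a field of degree $\ell^k$ over $B$. For
a root $\zeta\in B$ of $\Phi_\ell$, write $\xi_k(\zeta)$ and $y_k(\zeta)$ for the
elements of $L$ obtained by substituting $\zeta$ for $z$. Then
$\xi_k(\zeta)^{\ell^k}\in B$. Also $\xi_k(\zeta)$ is not fixed by $\pi_k$, so it
generates $L$ over $B$.

Let $s<k$ and $B'=K_{\ell^s}\otimes B$. By Lemma~\ref{binomial} with $h=\ell$,
the element $y_k(\zeta)$ generates the $\zeta$-eigenspace of $\pi_k$ over
$B'[\sigma^{\ell^s}]$. The direct sum of these eigenspaces over all roots
$\zeta$ is $V_k\otimes B$, and the projections onto them are polynomials in
$\pi_k$ over $B$. Therefore $\eta_k=\sum_\zeta y_k(\zeta)$ generates
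$V_k\otimes B$ over $B'[\sigma^{\ell^s}]$. Since $\eta_k$ lies in $K$, the module
it generates is $(K_{\ell^s}[\sigma^{\ell^s}]\eta_k)\otimes B$. Thus $\eta_k$
generates $V_k$ over $K_{\ell^s}[\sigma^{\ell^s}]$.

\smallskip
\emph{The exceptional case.}
If $e=1$, then $\eta_1=2\xi$ spans the one-dimensional space $V_1$. Let
$e\ge2$. By~\eqref{xi}, $\xi$ generates $K_m$ and $\xi^{m/2}\in K_2$. So
$K_{2^k}=K_2(\xi_k)$ and $\xi_k^{2^{k-1}}\in K_2$ for each $k$. In particular
$\xi_1=\xi_2^2$ is a non-square in $K_2$. Hence $\xi_1\notin F$, and $\eta_1$
spans $V_1$. Next, $\sigma^2\xi_2=-\xi_2$, so $\eta_2$ is a non-zero element of
$V_2$. This space has dimension one over $K_2$, and it is a simple
$F[\sigma]$-module because $T^2+1$ is irreducible over $F$. So $\eta_2$ is a
complete generator.

Let $k\ge3$. The automorphism $\pi=\sigma^{2^{k-2}}$ of $K_{2^k}$ has order $4$
and fixes $K_2$. By Lemma~\ref{binomial} with $B=K_2$, we have
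$\pi\xi_k=\iota\xi_k$ for some $\iota\in K_2$ with $\iota^2=-1$. Let $W$ be the
$\iota$-eigenspace of $\pi$. Since $\sigma\iota=-\iota$, the
$(-\iota)$-eigenspace is $\sigma W$, and $V_k=\ker(\pi^2+1)=W\oplus\sigma W$.
There are three ranges of $s$ to check.
\begin{itemize}
\item If $1\le s\le k-2$, then Lemma~\ref{binomial} with $h=4$ shows that
$y_k$ generates $W$ over $K_{2^s}[\sigma^{2^s}]$. Hence $\sigma y_k$ generates
$\sigma W$. This ring contains the projections onto $W$ and $\sigma W$, so
$\eta_k$ generates $V_k$.
\item If $s=k-1$, then $V_k$ has dimension one over $K_{2^s}$, and
$\eta_k\ne0$.
\item Let $s=0$. As $\pi$ acts on $W$ by $\iota$, the module $F[\sigma]y_k$
contains $K_2[\sigma^2]y_k=W$, and so it equals $V_k$. The operator $1+\sigma$
is invertible on $V_k$ because $\Phi_{2^k}(-1)=2\ne0$. Hence $\eta_k$ also
generates $V_k$.
\end{itemize}

\emph{The cost.}
By Proposition~\ref{propprime}, finding $\nu$ takes $\Ot(\ell)$ steps, and so
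does forming $\theta_0$. The norm $\theta$, the powers $\xi_k$ and the
geometric sums $y_k$ take $\Ot(1)$ operations in $K\otimes C$ by doubling. By
Lemma~\ref{power}, so does $\xi$, once $\theta^{\lfloor q/c\rfloor}$ is known.
All of this amounts to $\Ot(\ell)$ steps.

To find $\theta^{\lfloor q/c\rfloor}$, write $\lfloor q/c\rfloor=\ell u+v$ with
$0\le v<\ell$. Only $(\theta^\ell)^u$ needs attention. The element
$\theta^\ell$ is fixed by $\sigma^{m/\ell}$, so its coefficients as a polynomial
in $z$ lie in $K_{m/\ell}$. We find their degrees over $F$ in $\Ot(\ell)$ steps
and choose a coefficient $y$ of largest degree. The fields between $F$ and
$K_{m/\ell}$ form a chain, so $F(y)$ contains all the coefficients.

With $O(\ell)$ uses of Lemma~\ref{stepcost}(b) we rewrite $\theta^\ell$ in the
ring $F[T,z]/(g(T),\Phi_\ell(z))$, where $g$ is the minimal polynomial of $y$.
This ring has dimension less than $m$ over $F$, so binary powering by
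$u\le q$ takes $\Ot(n\log^2q)$ bit operations. We return to $K\otimes C$ with
$O(\ell)$ uses of Proposition~\ref{KU}. The stated bound now follows from
Lemma~\ref{stepcost}.
\end{proof}

We can now give the main procedure. At most one prime divisor of $n$
exceeds $\sqrt n$, and for that prime we do not adjoin a root of unity.

\begin{algorithm}[ht]
\caption{\quad\textsc{CompletelyNormal}}\label{algmain}
\begin{algorithmic}
\STATE \textbf{Input:} $F=\F_q$ and a monic irreducible $f\in F[X]$ of degree $n$.
\STATE \textbf{Output:} A completely normal element of $K=F[X]/(f)$.
\STATE compute $x^q$, factorise $n$, and set $\eta:=1$
\FOR{each prime $\ell$ dividing $n$}
\STATE $m:=$ the largest power of $\ell$ dividing $n$
\IF{$\ell=p$}
\STATE $\gamma:=\Tr_{K/K_m}\bigl(x^{n-1}/f'(x)\bigr)$
\ELSIF{$\ell\le\sqrt n$}
\STATE $\gamma:=\textsc{PrimePowerNormal}(K,\ell,m)$
\ELSE
\STATE $y:=$ a coefficient of $\prod_{0\le i<n/\ell}(T-\sigma^{\ell i}x)$ that is
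not fixed by $\sigma$
\STATE $\gamma:=\textsc{PrimeNormal}(K_\ell/F,\sigma,y)$
\quad\COMMENT{computed inside $K$}
\ENDIF
\STATE $\eta:=\eta\gamma$
\ENDFOR
\STATE \textbf{return} $\eta$
\end{algorithmic}
\end{algorithm}

\begin{Prop}[Correctness and complexity of Algorithm~\ref{algmain}]\label{propmain}
Let $\ell_0$ be the largest prime divisor of $n$, and put
\[
\Gamma=\sqrt n+\min\bigl\{\ell_0^{\log_32},\ p^2\sqrt{\ell_0}\bigr\}.
\]
Algorithm~\ref{algmain} returns a completely normal element of $K$. For any
fixed $\varepsilon>0$ it takes
$O(\Gamma\,(n\log q)^{1+\varepsilon})+\Ot(n\log^2q)$ bit operations.
\end{Prop}

\begin{remark}
Since $\ell_0\le n$, we have $n\Gamma\le2n^\kappa$ and $n\Gamma\le2p^2n^{3/2}$.
Thus Proposition~\ref{propmain} implies Theorem~\ref{main}. It also gives the
exponent $3/2$ in every characteristic when $\ell_0\le n^{0.79}$. The only
source of the larger exponent is Proposition~\ref{small}.
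\end{remark}

\begin{remark}
The algorithm uses neither polynomial factorisation nor fast matrix
multiplication. Its bit complexity, like that in~\cite{GJS26}, rests on
Proposition~\ref{KU} and is an asymptotic statement. We have not implemented
it and make no claim about its speed in practice.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{propmain}]
By Lemma~\ref{assemble}(a), the output is correct provided that each
$\gamma$ is completely normal in the corresponding field $K_m$.

If $\ell=p$, then Euler's identity $\Tr_{K/F}(x^{n-1}/f'(x))=1$ shows that
$\Tr_{K_m/F}\gamma=1$, and Lemma~\ref{assemble}(b) applies. The element
$f'(x)$ is read off from $f$, and the rest takes $O(\log n)$ steps.

If $\ell\ne p$ and $\ell\le\sqrt n$, then Proposition~\ref{proppower} gives
correctness and a cost within the stated bound.

Finally let $\ell\ne p$ and $\ell>\sqrt n$, so that $m=\ell=\ell_0$. The
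product in the algorithm lies in $K_\ell[T]$ and has degree $n/\ell<\sqrt n$.
A product tree computes it in $\Ot(\sqrt n)$ steps. It vanishes at $x$,
which has degree $n$ over $F$, so some coefficient $y$ lies in
$K_\ell\setminus F$. By Proposition~\ref{propprime} we obtain a normal element
of $K_\ell/F$ in $\Ot(\Gamma)$ steps. It is completely normal because $\ell$ is
prime.

There are at most $\log_2n$ primes to treat. Lemma~\ref{stepcost}, applied
with a smaller $\varepsilon$ to absorb the logarithmic factors, converts the
step counts into the stated number of bit operations.
\end{proof}

\end{document}
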